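\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\orig}{\operatorname{orig}}
\newcommand{\Var}{\operatorname{Var}}

\title{A sharp sum-of-squares threshold for random jigsaw puzzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a random $n\times n$ jigsaw puzzle with $q$ edge colours from which $n^2/\log^3 n$ pieces have been lost. We show that the sum-of-squares hierarchy has a sharp threshold at $q=2n$. If $q\ge(2+\eps)n$, then degree $\log^3 n$ recovers almost all adjacencies. If $q\le(2-\eps)n$, then degree $n^{1-o(1)}$ cannot exclude an assembly in which every adjacency is wrong. On the other hand, every genuine assembly is almost correct as soon as $q\ge(2/\sqrt{\ee}+\eps)n$. Between these two thresholds the pieces determine almost all of the puzzle, but the semidefinite programs of the hierarchy need size $\exp(n^{1-o(1)})$ to show it.
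\end{abstract}

\section{Introduction}

This paper is about the difficulty of solving the \emph{random jigsaw puzzle} of Mossel and Ross \cite{MR}. We use the version with rotations, due to Nenadov, Pfister and Steger \cite{NPS}, and we allow a few pieces to go missing.
\begin{enumerate}[1.]
\item Lay out $n^2$ square pieces as an $n\times n$ grid.
\item Give every edge of the grid an independent, uniformly random colour out of $q$. Each piece keeps the colours of its four sides.
\item Lose $h$ pieces, chosen without looking at the colours, and put the others in a box.
\end{enumerate}
A \emph{solution} puts all pieces of the box on an $n\times n$ board, rotated at will, so that touching sides agree in colour. Mossel and Ross asked when the pieces determine the original puzzle, and how it can be recovered efficiently.

Earlier work treats the case $h=0$ and is mostly about the first question. Nenadov, Pfister and Steger \cite{NPS} and Bordenave, Feige and Mossel \cite{BFM} proved uniqueness for $q\ge n^{1+\eps}$, the latter with an algorithm running in time $n^{O(1/\eps)}$. Martinsson \cite{M} showed that the pieces determine the colouring for $q\ge(2+\eps)n$ but not for $2\le q\le 2n/\sqrt{\ee}$, and conjectured that $2n/\sqrt{\ee}$ is the threshold. Balister, Bollob\'as and Narayanan \cite{BBN} independently obtained linear bounds in the model without rotations, and made the corresponding conjecture. These uniqueness proofs inspect small parts of a solution. Martinsson explained heuristically why this cannot work below $2n$: there one expects many small valid squares that have nothing to do with the original.

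It is natural to ask whether $2n$ is also a barrier for algorithms. Such puzzles are NP-complete in the worst case \cite{DD}, random ones serve as hard benchmarks \cite{ABFM}, and convex relaxations have been proposed for solving them \cite{KGB}. We are not aware of a rigorous computational lower bound for the random model.

We study this question for the \emph{sum-of-squares hierarchy} \cite{L,P}, the strongest of the standard hierarchies of convex relaxations. Its level of degree $D$ is a semidefinite program of size $n^{\Theta(D)}$, whose feasible points we call \emph{pseudo-solutions}; the definition is given in the next section. Unlike an inspection of small squares, the hierarchy can use spectral information and the global constraint that each piece is placed exactly once. We show that it nevertheless stops at $2n$. As usual, w.h.p.\ means with probability tending to $1$ as $n\to\infty$.

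\begin{theorem}\label{thm:main}
Let $\eps>0$ be a constant and let $h\le n^2/\log^3 n$. Then w.h.p.\ the following hold.
\begin{enumerate}[$(i)$]
\item If $q\le(2-\eps)n$, there is a pseudo-solution of degree $n(h/n^2)^{1000}$ in which no two pieces are correctly joined.
\item If $q\ge(2/\sqrt{\ee}+\eps)n$, every solution contains all but $o(n^2)$ of the original adjacencies.
\item If $q\ge(2+\eps)n$, so does every pseudo-solution of degree $\log^3 n$.
\end{enumerate}
\end{theorem}

The main result is $(i)$. The degree in it is $n^{1-o(1)}$ for $h=n^{2-o(1)}$, and it is still a power of $n$ for $h=n^{2-\delta}$ with $\delta$ small. Part $(iii)$ shows that the constant $2$ is best possible. Part $(ii)$, an approximate form of Martinsson's conjecture, shows that for $2n/\sqrt{\ee}<q<2n$ the hierarchy does not fail for lack of information.

For the complete puzzle, $(i)$ says that the hierarchy accepts an entirely wrong assembly of all but $h$ pieces. It does not cover the relaxation which insists on filling every cell, and it makes no claim about algorithms outside the hierarchy.

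To prove $(i)$, we cover the box almost evenly by wrong squares and encode the choice among them by linear equations over a finite field. We then apply the construction of Grigoriev \cite{G} and Schoenebeck \cite{S}, in the form for larger fields due to Tulsiani \cite{T}. Ghazi and Lee \cite{GL} used equations of this kind for vertex cover in random hypergraphs. In our setting the hypergraph has to be found inside the puzzle, and its edges are far from uniformly distributed. Parts $(ii)$ and $(iii)$ follow from one first moment argument.

\section{Notation and preliminaries}

We follow the terminology of \cite{NPS}. Let $G$ be the original grid and $N=n^2$. The four sides of a piece are its \emph{half-edges}. Two half-edges that touch in $G$ are \emph{partners} and form an \emph{edge}, while a half-edge on the border of $G$ is an edge by itself. The set of edges is $E_G$. The box is a fixed set $B$ of $N-h$ pieces. We always assume that $n$ is large.

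A \emph{placement} consists of a cell of a square board, a piece and a rotation. An \emph{arrangement} is a set of placements with distinct cells and distinct pieces, so cells may be empty. A \emph{join} is a pair of half-edges that touch in the arrangement. It is \emph{original} if they are partners and \emph{new} otherwise. These notions do not depend on the colours. An arrangement is \emph{valid} if all its joins are monochromatic.

Take a variable $x_a$ for each placement $a$ of a piece of $B$ on the $n\times n$ board. Two distinct placements \emph{conflict} if they use the same cell, use the same piece, or form a join that is not monochromatic. The solutions of the puzzle are the common zeros of the polynomials
\begin{equation}\label{eq:constraints}
x_a^2-x_a,\qquad x_ax_b\quad(a,b\text{ conflict}),\qquad 1-\sum_{a\text{ uses }v}x_a\quad(v\in B).
\end{equation}
A \emph{pseudo-solution of degree $D\ge2$} is a linear functional $\pE$ on real polynomials of degree at most $D$ such that
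\begin{itemize}
\item $\pE[1]=1$, and $\pE[f^2]\ge0$ whenever $\deg f\le D/2$;
\item $\pE[fg]=0$ whenever $g$ is listed in \eqref{eq:constraints} and $\deg(fg)\le D$.
\end{itemize}
Let $\orig$ be the sum of $x_ax_b$ over all pairs $\{a,b\}$ that form an original join. On a solution, $\orig$ counts the original joins and is at most $2N$.

\begin{theorem*}[Theorem \ref{thm:main} restated]
Let $\eps>0$ be a constant and let $h\le N/\log^3n$. Then w.h.p.\ the following hold.
\begin{enumerate}[$(i)$]
\item If $q\le(2-\eps)n$ and $2\le D\le n(h/N)^{1000}$, some pseudo-solution of degree $D$ has $\pE[\orig]=0$.
\item If $q\ge(2/\sqrt{\ee}+\eps)n$, every solution has $\orig\ge(2-o(1))N$.
\item If $q\ge(2+\eps)n$, every pseudo-solution of degree $\log^3n$ has $\pE[\orig]\ge(2-o(1))N$.
\end{enumerate}
\end{theorem*}

Dependencies between joins are described by the \emph{constraint graph} of an arrangement \cite{BFM,M}. Its vertex set is $E_G$, and each join links the members of $E_G$ containing its two half-edges. All degrees are at most two, so the components are paths and cycles. Original joins are loops, which we count as cycles of length one. In a valid arrangement, all joins of a component have the same colour.

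We call a piece \emph{proper} if its four colours are distinct. We also use the standard fact that a set of $t$ points of $\mathbb Z^2$ has edge boundary at least $4\sqrt t$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[$(i)$]
\item An arrangement with $J$ joins and $\gamma$ cycles is valid with probability $q^{-(J-\gamma)}$.
\item If $q\ge n$ and $s$ is a constant, then w.h.p.\ any $s$ pieces carry at least $2s$ different colours.
\item If $q\ge n$, then w.h.p.\ all but at most $n\log n$ pieces are proper.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$: A path with $t$ joins is monochromatic with probability $q^{-t}$, and a cycle with $t$ joins with probability $q^{1-t}$. Distinct components are independent.

$(ii)$: There are $O(n^{2\kappa})$ sets of $s$ pieces with $\kappa$ components in $G$. Each component has perimeter at least four, so such a set meets at least $2s+2\kappa$ edges. These receive fewer than $2s$ colours with probability $O(q^{-2\kappa-1})$. Now take a union bound.

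$(iii)$: The expected number of pieces that are not proper is at most $6N/q\le6n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, $q\le(2-\eps)n$}

We shall divide most of the board into square \emph{slots} and offer each slot $d$ wrong ways of being filled. Almost every piece will occur in at least $d+1$ of these offers. We then write down linear equations which imply that each slot accepts one offer and that each such piece lies in an accepted offer. The equations need not have a solution. It is enough that a contradiction cannot be derived from them in low degree.

Throughout this section let
\[
L=\lceil20N/h\rceil,\qquad b_0=n/L^{800},\qquad w=\lfloor b_0/96\rfloor .
\]
The assumptions of part $(i)$ give $\log^3n\le N/h\le n^{1/1000}$. Hence $L\to\infty$, $L\le n^{1/900}$ and $D+4\le w$.

A \emph{patch} is a valid arrangement of pieces of $B$ on the $L\times L$ board that has no original join. Our first task is to spread patches evenly over the box.

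\begin{lemma}\label{lem:patch}
W.h.p.\ the colouring admits a probability distribution on patches $\Pi$ such that
\begin{enumerate}[$(i)$]
\item $\Pr[v\in\Pi]\le2L^2/N$ for every $v\in B$;
\item $\Pr[v,v'\in\Pi]\le L^{58}/n^3$ for all distinct $v,v'\in B$;
\item $\Pr[v\in\Pi]\ge(1-1/L)L^2/|B|$ for all but at most $N/L$ pieces $v\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of arrangements that fill the $L\times L$ board with pieces of $B$ whose pairwise distances in $G$ are at least three. If we choose a piece and a rotation for every cell independently and uniformly, the result lies in $\mathcal A$ with probability $1-O(L^4/N)$. This remains true if one cell is prescribed. So a uniform $\phi\in\mathcal A$ satisfies
\begin{equation}\label{eq:marginal}
\Pr[v\in\phi]=L^2/|B|+O(1/N)\qquad(v\in B),
\end{equation}
and it contains any $\sigma$ given placements with probability at most $2\bar q^{-2\sigma}$, where $\bar q=2\sqrt{|B|}$. Note that $\bar q\ge\max\{q,n\}$. This inequality is our only use of the assumption on $q$.

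The constraint graph of $\phi\in\mathcal A$ is a matching with $J=2L(L-1)$ joins. Let $X_\phi$ be $q^J$ if $\phi$ is valid and $0$ otherwise. Over the random colouring,
\[
\E X_\phi=1\qquad\text{and}\qquad\E X_\phi X_\psi=q^{\gamma},
\]
where $\gamma=\gamma(\phi,\psi)$ is the number of cycles in the union of the two matchings. A double edge counts as a cycle.

Fix $\phi$. Call a cell of $\psi$ \emph{shared} if its piece occurs in $\phi$, and \emph{near} if its piece is adjacent in $G$ to a piece of $\phi$. Call both kinds \emph{special}, and suppose that there are $\sigma$ special cells, of which $\nu$ are near. A join of $\psi$ is \emph{common} if the same two half-edges are joined in $\phi$. If there are $J'$ common joins, then $P=4(\sigma-\nu)-2J'$ sides of shared cells are not in a common join. We call these sides \emph{exposed}.

Every vertex of a cycle belongs both to a piece of $\phi$ and to a piece of $\psi$. By the distance condition, the piece in a near cell has exactly one such edge, so at most $\nu$ cycles involve near cells. Any other cycle is either a common join or has at least four vertices, all of them exposed sides. Thus $\gamma\le\nu+J'+P/4$, that is,
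\[
2\sigma-\gamma\ge\nu+P/4 .
\]
Moreover, each cycle uses a join of $\psi$ between two special cells. Hence $\gamma=0$ if $\sigma\le1$. If $\sigma\ge2$, the special cells have perimeter at least six and so span at most $2\sigma-3$ joins, giving $2\sigma-\gamma\ge3$.

Put $t=\nu+P$. List the near cells and the exposed sides, each with its cell, piece and rotation. There are at most $L^2\cdot5\cdot5L^2\cdot4=100L^4$ choices per entry. This list determines the placements in all special cells. Indeed, an unlisted side of a shared cell is in a common join, which determines the placement across it, and every shared cell is reached in this way from one with an exposed side. So, for independent uniform $\phi,\psi\in\mathcal A$,
\begin{equation}\label{eq:second}
\E_{\phi,\psi}\big[q^\gamma\,\mathbf 1_{\sigma\ge2}\big]\le\sum_{t\ge1}2(100L^4)^t\,\bar q^{-\max\{3,t/4\}}=O(L^{48}/n^3).
\end{equation}

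Let $Y$, $Y_v$ and $Y_{vv'}$ be the averages over $\phi\in\mathcal A$ of $X_\phi$, $X_\phi\mathbf 1_{v\in\phi}$ and $X_\phi\mathbf 1_{v,v'\in\phi}$, respectively. Only pairs with $\sigma\ge2$ contribute to $\Var Y$, to $\sum_v\Var Y_v$ and to $\sum_{v\ne v'}\E Y_{vv'}^2$. Each of these is therefore at most $L^4$ times the left-hand side of \eqref{eq:second}. By Markov's inequality, w.h.p.
\[
|Y-1|\le\frac1n,\qquad\sum_v(Y_v-\E Y_v)^2\le\frac{L^{53}}{n^3},\qquad\sum_{v\ne v'}Y_{vv'}^2\le\frac{L^{53}}{n^3}.
\]
Call $v$ \emph{atypical} if $|Y_v-\E Y_v|>1/N$, and call a pair \emph{heavy} if $Y_{vv'}>L^{57}/n^3$. At most $L^{53}n$ pieces are atypical, and the sum of $Y_{vv'}$ over heavy pairs is at most $L^{-4}$.

To generate $\Pi$, pick a valid $\phi\in\mathcal A$ uniformly. If it contains a heavy pair, remove all its pieces; otherwise remove only the atypical ones. Before the removal, $v$ is present with probability $Y_v/Y$ and a pair with probability $Y_{vv'}/Y$. Together with \eqref{eq:marginal}, this gives $(i)$ and $(ii)$.

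Heavy pairs cause the removal of at most $2L^{-2}$ pieces in expectation. Thus at most $2N/L^2$ pieces lose more than $1/N$ of their probability in this way. All other typical pieces have $\Pr[v\in\Pi]\ge L^2/|B|-O(1/N)$, which gives $(iii)$.
\end{proof}

From now on we fix such a colouring and such a distribution. Choose a prime $d$ with $L^3\le d\le2L^3$, and put $M=\lceil(1+4/L)|B|/L^2\rceil$. We shall select patches $\Pi_{i,j}$ for $i\in[M]$ and $j\in\F_d$. Let $S_i$ be the set of pieces occurring in some $\Pi_{i,j}$, and write $S_U=\bigcup_{i\in U}S_i$. Two indices $i,i'$ are \emph{adjacent} if $S_i\cap S_{i'}\ne\emptyset$.

A \emph{tangle} is a pair of disjoint non-empty sets $U,A\subseteq[M]$ such that
\begin{itemize}
\item $U$ is connected and $|U|\le b_0$, and
\item $|A|=\lceil|U|/64\rceil$, and $|S_i\cap S_U|\ge2$ for every $i\in A$.
\end{itemize}
An index is \emph{tangled} if it belongs to $U\cup A$ for some tangle. A piece is \emph{active} if it lies in $S_i$ for at least $d+1$ indices $i$, and for no tangled index.

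\begin{lemma}\label{lem:sample}
The patches can be selected so that all but at most $3N/L$ pieces of $B$ are active.
\end{lemma}

\begin{proof}
Sample them independently from the distribution of Lemma \ref{lem:patch}. The sets $S_i$ are then independent, and
\[
|S_i|\le2L^5,\qquad\Pr[v\in S_i]\le4L^5/N,\qquad\Pr[v,v'\in S_i]\le3L^{61}/n^3 .
\]
If $v$ satisfies Lemma \ref{lem:patch}$(iii)$, the number of sets $S_i$ containing it is binomial, with mean
\[
\mu\ge d(1+4/L)(1-1/L)(1-4L^5/N)\ge d(1+2/L).
\]
By Chebyshev's inequality, this number is at most $d$ with probability at most $\mu/(\mu-d)^2\le1/L$.

Next we count tangles with $|U|=u$ and $|A|=a=\lceil u/64\rceil$. A fixed set of at most $2L^5$ pieces meets at most $8L^{10}$ of the $S_i$ in expectation. We expose $U$ along a rooted spanning tree, for which there are at most $4^u$ shapes. This shows that the expected number of connected sets $U$ is at most $N(32L^{10})^u\le NL^{704a}$.

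Given the sets indexed by $U$, each other $S_i$ independently contains two pieces of $S_U$ with probability at most $p=6L^{71}u^2/n^3$. The expected number of choices of $A$ is then at most $(\ee Np/a)^a\le(L^{72}u/n)^a$. As $u\le b_0$, we expect at most $NL^{-24a}$ tangles of this size.

Summing over $u$, we expect $O(N/L^{24})$ tangled indices, whose sets contain $O(N/L^{19})$ pieces. In total, the expected number of inactive pieces is at most $(2+o(1))N/L$.
\end{proof}

Fix patches as in Lemma \ref{lem:sample}. We introduce an unknown $y_i\in\F_d$ for each index $i$, and an unknown $z_v\in\F_d^2$ for each active piece $v$. For each such $v$, choose $d+1$ indices $i$ with $v\in S_i$, and for each of them choose $j(v,i)$ with $v\in\Pi_{i,j(v,i)}$. Label these $d+1$ indices bijectively by the linear forms
\[
(\alpha,\beta)\mapsto\alpha+c\beta\quad(c\in\F_d),\qquad(\alpha,\beta)\mapsto\beta ,
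\]
and write $\ell_{v,i}$ for the label of $i$. Any two of these forms are linearly independent, and at every point of $\F_d^2$ at least one of them vanishes. For each chosen pair $(v,i)$ we take the equation
\begin{equation}\label{eq:system}
y_i-\ell_{v,i}(z_v)=j(v,i).
\end{equation}
The \emph{width} of a linear form is the number of unknowns $y_i,z_v$ on which it depends.

We need a theorem of Kleitman and West \cite{KW}: every connected simple graph with $b$ vertices and minimum degree at least three has a spanning tree with at least $b/4$ leaves.

\begin{lemma}\label{lem:expand}
If the equations that have non-zero coefficient in a linear combination of \eqref{eq:system} involve exactly $b\le b_0$ indices, then the left-hand side of the combination has width at least $b/48$.
\end{lemma}

\begin{proof}
Consider only the equations with non-zero coefficient. None of their indices is tangled. Call an index \emph{inner} if it occurs with two different pieces, each of which occurs in at least three equations, and \emph{outer} otherwise.

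If $i$ occurs in just one equation, then $y_i$ does not cancel. Any other outer index occurs with a piece $v$ that is in at most two equations, and then $z_v$ does not cancel, by pairwise independence. Hence the width is at least half the number of outer indices. It suffices to show that outer indices make up more than $1/24$ of each component $\Gamma$ of the adjacency graph on our $b$ indices.

Suppose that $\Gamma$ has $g$ vertices, of which at most $g/24$ are outer. No two of its sets $S_i$ share two pieces, as this would be a tangle. So inner indices have degree at least four, and in particular $g\ge5$. To each outer index attach three new vertices that form a $K_4$ with it. The resulting graph has a spanning tree with at least $g/4$ leaves. At most $g/8$ of these leaves are new, and none is outer, since outer indices are cut vertices. Deleting the new vertices, we obtain a spanning tree of $\Gamma$ with at least $g/8$ inner leaves.

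Delete each of these leaves independently with probability $1/2$. The remaining set $U$ is non-empty and connected. An inner leaf $i$ has two pieces, each of which lies in the set of some other index of $\Gamma$. With probability at least $1/8$ we delete $i$ and keep these other indices, and then $|S_i\cap S_U|\ge2$. For some outcome this holds for at least $g/64\ge|U|/64$ leaves. This yields a tangle, a contradiction.
\end{proof}

Let $\Omega$ be the set of all assignments to the unknowns, and let $\omega$ be a primitive complex $d$-th root of unity. Every function on $\Omega$ is a unique linear combination of the characters $\omega^\lambda$, where $\lambda$ ranges over linear forms. The \emph{width} of a function is the largest width of a form in this expansion. It is subadditive under products. The following is the construction of \cite{G,S,T}, and we include the proof.

\begin{proposition}\label{prop:functional}
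There is a linear functional $\Lambda$ on functions of width at most $w$, real on real functions, such that $\Lambda(1)=1$ and
\begin{enumerate}[$(i)$]
\item $\Lambda(|f|^2)\ge0$ if $f$ has width at most $w/2$;
\item $\Lambda(fI)=\Lambda(f)$ if $f$ has width at most $w-2$ and $I$ is the indicator function of an equation in \eqref{eq:system}.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a form $\lambda$ of width at most $w$ \emph{forced} if it is the left-hand side of a combination involving at most $b_0/2$ indices. This combination is unique, by Lemma \ref{lem:expand} applied to the difference of two candidates. Let $c(\lambda)$ be its right-hand side.

Multiples of forced forms are forced. Suppose that $\lambda$ and $\lambda'$ are forced and that $\lambda+\lambda'$ has width at most $w$. The sum of their combinations involves at most $b_0$ indices, and hence at most $48w\le b_0/2$. So $\lambda+\lambda'$ is forced, with $c(\lambda+\lambda')=c(\lambda)+c(\lambda')$.

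Set $\Lambda(\omega^\lambda)=\omega^{c(\lambda)}$ if $\lambda$ is forced, and $\Lambda(\omega^\lambda)=0$ otherwise. Then $\Lambda(1)=1$, and $\Lambda$ commutes with complex conjugation. On forms of width at most $w/2$, having a forced difference is an equivalence relation. Choose a representative $\lambda_C$ of each class $C$. For $f=\sum_\lambda f_\lambda\omega^\lambda$ we get
\[
\Lambda(|f|^2)=\sum_C\Big|\sum_{\lambda\in C}f_\lambda\,\omega^{c(\lambda-\lambda_C)}\Big|^2\ge0 .
\]
Finally, an equation $\lambda'=j$ of the system has indicator $d^{-1}\sum_{t\in\F_d}\omega^{t(\lambda'-j)}$. If $\lambda$ has width at most $w-2$, then $\lambda+t\lambda'$ is forced if and only if $\lambda$ is, and in that case $c(\lambda+t\lambda')=c(\lambda)+tj$. This gives $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(i)$]
The board has room for $\lfloor n/(L+1)\rfloor^2\ge(1-3/L)N/L^2$ squares of side $L$, no two of which touch. These are our slots. We give one slot to each index $i\in[M]$. The inactive pieces receive fixed placements in further slots, on the black cells of a chessboard pattern, so that they touch nothing. As $h/N\ge20/L$, the number of slots needed is at most
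\[
\big((1+4/L)(1-20/L)+6/L\big)N/L^2+2\le(1-9/L)N/L^2 ,
\]
so there is enough room.

Given a point of $\Omega$, place an active piece $v$ as follows. Take the smallest $i$ with $\ell_{v,i}(z_v)=0$, and put $v$ in slot $i$, with the position and rotation it has in $\Pi_{i,j(v,i)}$. This turns every variable $x_a$ into a $\{0,1\}$-valued function on $\Omega$ of width at most one. Define $\pE$ by making this substitution and applying $\Lambda$. Then $\pE[1]=1$, and $\pE$ is non-negative on squares.

Every piece receives exactly one placement. Hence the polynomials in \eqref{eq:constraints} that concern a single piece become identically zero.

It remains to consider placements $a,b$ of distinct pieces $v,v'$ that either conflict or form an original join. Their cells are equal or adjacent. Unless $x_ax_b$ is identically zero on $\Omega$, both pieces are therefore active and both cells lie in the slot of one index $i$. Patches are valid and have no original joins, so $j(v,i)\ne j(v',i)$.

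Wherever $x_ax_b=1$, we have $\ell_{v,i}(z_v)=\ell_{v',i}(z_{v'})=0$. There the equations for $(v,i)$ and $(v',i)$ demand different values of $y_i$. If $I$ and $I'$ are their indicators, then $x_ax_bII'=0$ on all of $\Omega$. For a polynomial $f$ of degree at most $D-2$, two applications of Proposition \ref{prop:functional}$(ii)$ give
\[
\pE[fx_ax_b]=\Lambda(fx_ax_bII')=0 .
\]
Thus $\pE$ is a pseudo-solution of degree $D$, and $\pE[\orig]=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, $q\ge(2/\sqrt{\ee}+\eps)n$}

Parts $(ii)$ and $(iii)$ follow from the next proposition, applied to the whole board and to a small window, respectively.

\begin{proposition}\label{prop:rigid}
Let $m\le n$ satisfy $m/\log n\to\infty$, and let $h'=o(m^2/\log n)$. Suppose that $q\ge(2+\eps)n$, or that $m=n$ and $q\ge(2/\sqrt{\ee}+\eps)n$. Then w.h.p.\ every valid arrangement of proper pieces on the $m\times m$ board with at most $h'$ empty cells has $o(m^2)$ new joins.
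\end{proposition}

Let $q_0$ be the assumed lower bound on $q$, and put $K=4N/q_0^2$. Then $K<1$ in the first case and $K<\ee$ in the second.

Call an arrangement on the $m\times m$ board \emph{admissible} if it has at most $h'$ empty cells and no cycle of its constraint graph contains two joins at the same cell. The arrangements in the proposition are admissible, because the joins at a proper piece have distinct colours. An admissible arrangement has at least $2m^2-2m-4h'$ joins. If it has $\gamma$ cycles, Lemma \ref{lem:basic}$(i)$ gives
\begin{equation}\label{eq:valid}
\Pr[\text{valid}]\le q_0^{\gamma-2m^2}\ee^{o(m^2)} .
\end{equation}

Cycles make validity more likely, but they also reduce the number of arrangements. To compare the two effects, we fill the cells in some order. A join is \emph{made} at the later of its two cells, and it is \emph{closing} if it is the last join of a cycle to be made. A cell at which a closing join is made is a \emph{closer}.

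The placement in a closer is determined by the earlier placements and the side on which a closing join lies. To see this, start from the half-edge facing that side, and pass alternately to its partner and across an earlier join. By admissibility this traces the rest of the cycle, and it stops at the half-edge that must be attached.

If there are $\kappa$ closers, we call $2\kappa-\gamma$ the \emph{surplus}. A cell at which $0,1,2,3,4$ closing joins are made contributes $0,1,0,-1,-2$ to it, respectively.

\begin{lemma}\label{lem:surplus}
Fix an order and a constant $\delta>0$. The probability that some valid admissible arrangement has surplus at least $\delta m^2$ is at most $\ee^{O(m^2)}n^{-\delta m^2}$.
\end{lemma}

\begin{proof}
There are at most $6^{m^2}$ ways to choose the empty cells, the closers and one closing side for each closer. The other cells can be filled in at most $(4N)^{m^2-\kappa}$ ways. Since $\gamma\le2\kappa-\delta m^2$, the product of this number with \eqref{eq:valid} is at most $K^{m^2-\kappa}q_0^{-\delta m^2}\ee^{o(m^2)}$.
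\end{proof}

Thus closing joins must essentially come in pairs. We now use a random order to show that this is impossible if many cycles consist of new joins. The idea of limiting cycles through repeated colours in small squares is taken from \cite{M}.

A \emph{raster order} of a rectangle goes through it row by row, with all rows in the same direction. There are four such orders. A \emph{corner} of a cell is a pair of its perpendicular sides.

\begin{lemma}\label{lem:cycles}
W.h.p.\ every valid admissible arrangement has $o(m^2)$ cycles of length at least two.
\end{lemma}

\begin{proof}
Fix $0<\delta<1$, and let $k$ be a sufficiently large constant. The implicit constants below depend on neither. Cut the board into $k\times k$ \emph{blocks}, with smaller blocks along two of its sides. We consider the orders that take the blocks one at a time, in any sequence, and use the same raster order within each. There are at most $4n^{4m^2/k^2}$ such orders. By Lemma \ref{lem:surplus}, w.h.p.\ every valid admissible arrangement has surplus at most $m^2/k$ in all of them. Assume this, assume Lemma \ref{lem:basic}$(ii)$ for $s=k^2$ and $s=2k^2$, and fix a valid admissible arrangement.

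Call a block \emph{full} if it contains $k^2$ pieces. All but $o(m^2)$ cells lie in full blocks. The internal joins and the boundary half-edges of a full block number $2k^2+2k$, and they carry at least $2k^2$ colours. So at most $4k$ of them have a repeated colour. Two full blocks together carry at least $4k^2$ colours, so they have at most $4k$ colours in common.

Call a join $e$ \emph{plain} if it is internal to a full block $W(e)$ and its colour occurs nowhere else in that block. All but $O(m^2/k)$ pairs of adjacent cells carry plain joins. For a plain join $e$, let $Q(e)$ be the set of blocks containing a cell of some join on the cycle through $e$. Put $Q(e)=\emptyset$ if there is no such cycle. No other join of this cycle has a cell in $W(e)$. Hence $e$ is closing exactly when $Q(e)\ne\emptyset$ and $W(e)$ comes last among the blocks of $Q(e)$.

Let $\mathcal S$ be the set of plain joins $e$ such that $2\le|Q(e)|\le1/\delta$ and all blocks of $Q(e)$ are full. A cycle of length at least two is longer than $1/\delta$, or has a join that is not plain, or has a join in $\mathcal S$. The number of these cycles is therefore at most
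\begin{equation}\label{eq:cycles}
2\delta m^2+O(m^2/k)+|\mathcal S| .
\end{equation}

Split $\mathcal S$ into classes according to the pair $(W(e),Q(e))$. The joins of a class have distinct colours, all of which are common to two full blocks. So a class has $t\le4k$ members. The sides of cells in the infinite grid, made adjacent when they form a corner, are a copy of $\mathbb Z^2$. Thus at least $4\sqrt t\ge2t/\sqrt k$ corners have exactly one side in the class. Summing over classes, we find at least
\[
|\mathcal S|/\sqrt k-O(m^2/k)
\]
corners $\{e,f\}$ of interior cells of full blocks such that $e\in\mathcal S$, $f$ is plain and $Q(f)\ne Q(e)$.

Now choose the sequence of blocks and the raster order uniformly and independently. We claim that, for each of these corners, exactly one of $e$ and $f$ is closing with probability at least $\delta^2/2$. This is clear if $Q(f)=\emptyset$. Otherwise pick a block $W'$ in $Q(f)\setminus Q(e)$ if there is one, and in $Q(e)\setminus Q(f)$ if not. With probability at least $\delta^2/2$, the block $W'$ is last and $W(e)=W(f)$ is second to last in $Q(e)\cup\{W'\}$. Then only $e$ is closing in the first case, and only $f$ in the second.

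Independently of this, with probability $1/4$ the joins made at the cell are precisely $e$ and $f$. Interior cells of full blocks never contribute negatively to the surplus, and there are $O(m^2/k)$ other cells. The expected surplus is thus at least
\[
\frac{\delta^2|\mathcal S|}{8\sqrt k}-O(m^2/k).
\]
It is also at most $m^2/k$, whence $|\mathcal S|=O(m^2/(\delta^2\sqrt k))$. For large $k$, the bound \eqref{eq:cycles} is then at most $3\delta m^2$. As $\delta$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Call a cell, and the piece in it, \emph{solid} if it has four original joins, and \emph{mixed} if it has one, two or three.

A mixed cell with four joins has a corner consisting of an original join and a new join. In one of the four raster orders of the whole board, these are the joins made at the cell. The cell then contributes $1$ to the surplus, unless the new join closes a cycle of length at least two. In a raster order no cell contributes negatively, and only $o(m^2)$ cells have fewer than four joins. So Lemmas \ref{lem:surplus} and \ref{lem:cycles} give a sequence $\xi\to0$ such that w.h.p.\ every valid admissible arrangement has at most $\xi m^2$ mixed cells and at most $\xi m^2$ cycles of length at least two. We count admissible arrangements with these two properties, using the raster order that starts at the top left.

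Every neighbour of a solid cell is solid or mixed. The solid cells therefore form a union of components of the board with the mixed cells deleted, and there are at most $4\xi m^2+1$ components. A solid cell is a closer through its top side, and there are at most $2\xi m^2$ other closers. Consequently there are only $\ee^{o(m^2)}$ ways to specify the empty, mixed and solid cells, the closers, and a closing side for each closer.

Let $g$ be the number of occupied cells that are not closers. Their placements determine the arrangement. We have $\gamma\le2(m^2-g)$, so by \eqref{eq:valid} the arrangement is valid with probability at most $q_0^{-2g}\ee^{o(m^2)}$. There are at most $(4N)^g$ choices for the placements. For each $g$, we thus expect at most $K^g\ee^{o(m^2)}$ valid arrangements.

If $m=n$, we can do better. Every neighbour in $G$ of a solid piece is solid or mixed. By the same argument as above, the set of solid pieces can be specified in $\ee^{o(N)}$ ways. Only $g+o(N)$ pieces lie outside this set, so the number of choices for the placements is at most
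\[
\ee^{o(N)}\binom{g+o(N)}{g}\,g!\,4^g\le\ee^{o(N)}(4N/\ee)^g .
\]
In this case we expect at most $(K/\ee)^g\ee^{o(N)}$ valid arrangements.

In both cases of the proposition, the sum over $g\ge\delta m^2$ tends to zero for every constant $\delta>0$. Hence w.h.p.\ all valid admissible arrangements have $g=o(m^2)$. All but $o(m^2)$ of their cells are then solid, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(ii)$ and $(iii)$]
By Lemma \ref{lem:basic}$(iii)$, we may assume that at most $n\log n$ pieces are not proper. For $(ii)$, remove these pieces from a solution and apply Proposition \ref{prop:rigid} with $m=n$ and $h'=h+n\log n$.

For $(iii)$, assume the conclusion of Proposition \ref{prop:rigid} with $m=\lceil\log^{5/4}n\rceil$ and $h'=0$. Let $\pE$ be a pseudo-solution of degree $\log^3n\ge2m^2$. Cover all but $o(N)$ cells of the board by disjoint $m\times m$ windows.

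Fix a window. For each of its cells, choose either a variable $x_a$ of that cell or $1-\sum_ax_a$, where the sum is over the placements in that cell, and multiply the chosen factors. Each such product $R$ satisfies $\pE[R]=\pE[R^2]\ge0$, by \eqref{eq:constraints}. The products sum to $1$, and $\pE[R]=0$ if $R$ contains two conflicting placements. The numbers $\pE[R]$ therefore form a probability distribution on valid arrangements of the window. Under this distribution, $x_a$ and $x_ax_b$ have expectations $\pE[x_a]$ and $\pE[x_ax_b]$.

For a cell $p$, let $u_p$ be $1$ minus the sum of the variables that place a proper piece in $p$. Then $\pE[u_p]=\pE[u_p^2]\ge0$. Since every piece of $B$ is placed exactly once,
\[
\sum_p\pE[u_p]\le h+n\log n=o(N/m^2).
\]
So, on average over the windows, the probability that a window is completely filled with proper pieces is $1-o(1)$. Each such filling has $(2-o(1))m^2$ original joins. All terms of $\pE[\orig]$ are non-negative, and summing over the windows gives $\pE[\orig]\ge(2-o(1))N$.
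\end{proof}

We close with two questions. The first is whether part $(i)$ has an analogue for $h=0$. Our construction needs spare room between the slots. It also wastes cells when $z_v=0$, since the piece $v$ is then claimed by $d+1$ slots at once. The second is whether the degree can be raised from $n^{1-o(1)}$ to $n^{2-o(1)}$. The limit in our proof comes from the factor $n^{-3}$ in Lemma \ref{lem:patch}$(ii)$. This factor cannot be improved when $q$ is of order $n$, because a half-edge then has only $O(n)$ possible neighbours.

\end{document}
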